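\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.72]{geometry}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ass}[Thm]{Assumption}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\HT}{HT}
\DeclareMathOperator{\WD}{WD}
\DeclareMathOperator{\pr}{pr}
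\DeclareMathOperator{\av}{av}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\rb}{\overline{r}}
\newcommand{\rhob}{\overline{\rho}}

\title{Unobstructedness for RACSDC automorphic representations,\\
one auxiliary prime at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi$ be a RACSDC automorphic representation of $\GL_n$ over a CM field, with
non-consecutive Hodge--Tate weights. Guiraud proved that if its residual Galois
representations are absolutely irreducible for a set of places of density $1$, then their
deformation rings are unobstructed for a set of places of density $1$. We give a short proof,
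which discards only finitely many of the places of irreducibility. In place of an
$R=T$-theorem we use a first-order deformation of a single Hecke eigenvector and the global
reciprocity law.
\end{abstract}

\section{Introduction}
Let $\rhob$ be an absolutely irreducible representation, over a finite field $k$, of the
Galois group $\Gamma$ of a number field with restricted ramification. The relations in
Mazur's universal deformation ring \cite{Maz89} are controlled by $H^2(\Gamma,\ad\rhob)$. If
this group is zero, the ring is a power series ring over $W(k)$ and is called
\emph{unobstructed}. When $\rhob$ runs through the reductions of a compatible system, one hopes
for unobstructedness at most primes. Results of this kind are known
\begin{itemize}
\item for elliptic curves over $\Q$, by Mazur \cite{Maz97}, building on Flach \cite{Fla92};
\item for newforms and Hilbert modular forms, by Weston \cite{Wes04} and Gamzon \cite{Gam16};
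\item for regular algebraic conjugate self-dual cuspidal (RACSDC) representations of $\GL_n$,
by Guiraud \cite{Gui18}.
\end{itemize}
Our subject is a simpler proof in the last case.

Let $F$ be an imaginary CM field with maximal totally real subfield $F^+$, and let $\pi$ be a
RACSDC representation of $\GL_n(\A_F)$ with coefficient field $\cE$. Let $S$ be a finite set of
finite places of $F^+$ outside which $\pi$ and $F|F^+$ are unramified, and let $S_\ell$ consist
of $S$ and the places dividing $\ell\infty$. Each place $\lambda|\ell$ of $\cE$ gives a residual
representation $\rhob_\lambda$ of $\Gal_F$. We write $\Lambda^{\mathrm{irr}}$ for the set of
$\lambda$ at which it is absolutely irreducible. For such $\lambda$ it extends to
$\rb_\lambda:\Gal_{F^+,S_\ell}\to\cG_n(k)$, where $\cG_n$ is the group of \cite{CHT08}. The
obstructions to deforming $\rb_\lambda$ with fixed multiplier lie in
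$H^2(\Gal_{F^+,S_\ell},\ad\rb_\lambda)$, where $\ad\rb_\lambda=\mathfrak{gl}_n$ is the module
called $\mathfrak g_n^{\mathrm{der}}$ in \cite{Gui18}.\footnote{The introduction of
\cite{Gui18} writes $F$ in this cohomology group. The deformation problem, and the proof in
Section 8 there, are over $F^+$. We use the numbering of the arXiv version.}

\begin{Ass}\label{weights}
For each embedding $\tau$ of $F$, no two of the $\tau$-Hodge--Tate weights attached to $\pi$
differ by $1$.
\end{Ass}

\begin{Thm}\label{main}
Under Assumption \ref{weights}, $H^2(\Gal_{F^+,S_\ell},\ad\rb_\lambda)=0$ for all but finitely
many $\lambda\in\Lambda^{\mathrm{irr}}$. In particular, if $\Lambda^{\mathrm{irr}}$ has
Dirichlet density $1$, then the universal deformation ring of $\rb_\lambda$ with fixed
multiplier is unobstructed for a set of $\lambda$ of Dirichlet density $1$.
\end{Thm}

The second sentence is \cite[Theorem 1.2]{Gui18}. We show that the dual Selmer group and all
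local obstruction groups vanish, so we also obtain the formulation in
\cite[Theorem 8.3]{Gui18}.

Guiraud proves integral $R=T$-theorems, using finiteness of deformation rings, automorphy
lifting and the vanishing of adjoint Selmer groups in characteristic $0$. He then compares the
dimensions of several framed deformation rings, over each field of an infinite tower. Liu,
Tian, Xiao, Zhang and Zhu \cite{LTXZZ21} later proved an $R=T$-theorem without splitting
hypotheses, by developing the local deformation theory at non-split places and patching. This
gives a second route, which again passes through $R=T$.

Our argument is as follows. For large $\ell$, the eigenform of $\pi$ spans a Hecke-stable direct
summand of the space of forms modulo $\ell$. Add level at one Taylor--Wiles place $v$, with a
nebentypus of order $\ell$. The nebentypus is trivial modulo $z=\zeta_\ell-1$, so the summand is
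still present modulo $z$. The corresponding diagonal matrix entry of the Hecke operators is then
multiplicative modulo $z^2$. As $W(k)[\zeta_\ell]/z^2$ is the ring of dual numbers over $k$,
this yields a class in $H^1(F^+,\ad\rb_\lambda)$, and the nebentypus tells us its ramification
at $v$. By reciprocity, these classes force the dual Selmer group to vanish. Nothing needs to be
known about them at $S_\ell$. Thus we need no $R=T$-theorem, no Selmer vanishing in
characteristic $0$, no presentation of a global deformation ring and no tower of fields.

One consequence of modularity lifting remains, namely level lowering (Theorem \ref{lifting}),
which we quote. It is used only to show that the monodromy operators at $S$ keep their Jordan
type modulo $\lambda$. If these operators are zero, the proof uses no modularity lifting at all.

Several of the ideas have earlier sources. Annihilating a Selmer group by ramified classes is
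the method of \cite{Fla92}. Obtaining such classes from Hecke algebras at auxiliary primes goes
back to Wiles \cite[Chapter 3]{Wil95} and was taken up by Kisin \cite{Kis04}. The closest work
we know is that of Khare and Patrikis \cite{KP26}, who bound adjoint Selmer groups of Hilbert
modular forms in this way. The parahoric level that handles repeated Frobenius eigenvalues is
Thorne's \cite{Tho12}. Level lowering is combined with the finiteness of forms of bounded level
in \cite{Wes04}, \cite{ADSW15} and \cite[Section 4]{LTXZZ21}. The Fontaine--Laffaille argument
above $\ell$ is the one of \cite[Theorem 5.2]{Gui18}; for irreducibility over $F(\zeta_\ell)$,
compare \cite[Section 4]{LTXZZ21}. What we add is the construction of Section \ref{s:classes},
which works for every $n$ and requires no multiplicity one theorem.

Section \ref{s:criterion} reduces unobstructedness to three conditions. Section \ref{s:local}
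contains the local computations, Section \ref{s:classes} constructs the ramified classes, and
Section \ref{s:lowering} treats the places in $S$. The theorem is deduced in Section
\ref{s:proof}.

\section{Notation}
For a finite place $w$, we write $q_w$ for the order of the residue field, $I_w$ for the inertia
group and $\Frob_w$ for a geometric Frobenius element. Class field theory matches $\Frob_w$ with
a uniformizer $\varpi_w$. If $w\nmid\ell$, then $t_w\in I_w$ denotes an element generating the
maximal pro-$\ell$ quotient $\Z_\ell$ of $I_w$. The cyclotomic character is $\epsilon$.

We have $\cG_n=(\GL_n\times\GL_1)\rtimes\{1,\jmath\}$ with
$\jmath(g,a)\jmath^{-1}=(a\,{}^tg^{-1},a)$. It acts on $\mathfrak{gl}_n$ by conjugation, and
$\jmath$ acts by $X\mapsto-{}^tX$. The form $\tr(XY)$ is invariant and identifies the Tate dual
of $\ad\rb_\lambda$ with $\ad\rb_\lambda(1)$.

For each $\lambda$ we identify $\Ql$ with $\mathbb C$ in a way that induces $\lambda$ on $\cE$.
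We normalize the local Langlands correspondence $\rec$ so that it includes the twist by
$|\det|^{(1-n)/2}$. Every RACSDC representation $\pi$ has a semisimple Galois representation
$\rho_\pi:\Gal_F\to\GL_n(\Ql)$ with the following properties
(\cite[Theorem 2.1.1]{BLGGT14}, \cite{Car12,Car14}).
\begin{itemize}
\item[(G1)] $\rho_\pi^c\cong\rho_\pi^\vee\otimes\epsilon^{1-n}$, where $c$ is complex
conjugation, and $\rho_\pi$ extends to a $\cG_n$-valued representation $r_\pi$ of $\Gal_{F^+}$
whose multiplier is totally odd and equals $\epsilon^{1-n}$ on $\Gal_F$.
\item[(G2)] $\rho_\pi$ is de Rham above $\ell$. Its sets $\HT_\tau$ of Hodge--Tate weights have
$n$ elements each, and they determine and are determined by the weight of $\pi$.
\item[(G3)] For every finite place $w$ we have
$\WD(\rho_\pi|_{\Gal_{F_w}})^{F\text{-ss}}\cong\rec(\pi_w)$. This Weil--Deligne representation
is pure; in particular its Frobenius eigenvalues are algebraic numbers.
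\end{itemize}
Fix $b$ such that all $\HT_\tau$ of the given $\pi$ lie in $[-b,b]$. From now on
$\lambda\in\Lambda^{\mathrm{irr}}$, and we write $\rho$, $\rhob$, $\rb$, $\ad$ for $\rho_\pi$,
$\rhob_\lambda$, $\rb_\lambda$, $\ad\rb_\lambda$. Enlarging $\cE$ or $k$ does not affect Theorem
\ref{main}. We take $k$ to contain the eigenvalues of all elements of $\rhob(\Gal_F)$ and put
$W=W(k)$. The phrase ``for $\ell\gg0$'' refers to a bound independent of $\lambda$. It always
includes that $\ell>2(n+1)$, that $\ell$ is prime to $S$, and that $\ell$ is unramified in $F$
and in $\cE$.

\section{A criterion for unobstructedness}\label{s:criterion}
The dual Selmer group of our deformation problem is
\[
\Sh^1=\ker\Bigl(H^1(\Gal_{F^+,S_\ell},\ad(1))\to\bigoplus_{v\in S_\ell}H^1(F^+_v,\ad(1))\Bigr).
\]

\begin{Def}
An \emph{auxiliary place} is a place $v\notin S_\ell$ of $F^+$ which splits completely in
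$F(\zeta_\ell)$, together with a choice of place of $\overline F$ above it. We write $w$ for the
induced place of $F$, so $F_w=F^+_v$ and $q_w\equiv1\bmod\ell$. For an eigenvalue $\alpha$ of
$\rhob(\Frob_w)$, let $e_\alpha\in\ad$ be the projector onto its generalized eigenspace along
the other ones.
\end{Def}

Consider the following conditions.
\begin{itemize}
\item[\textbf{(irr)}] The restriction of $\rhob$ to $\Gal_{F(\zeta_\ell)}$ is absolutely
irreducible.
\item[\textbf{(ram)}] For each auxiliary place $v$ and each eigenvalue $\alpha$ of
$\rhob(\Frob_w)$, there is a class $\kappa\in H^1(\Gal_{F^+,S_\ell\cup\{v\}},\ad)$ with
$\kappa(t_w)=e_\alpha$.
\item[\textbf{(loc)}] $\Hom_{\Gal_{F_w}}(\rhob,\rhob(1))=0$ for each finite place $w$ of $F$
above $S_\ell$.
\end{itemize}

\begin{Thm}\label{criterion}
Let $\ell>2(n+1)$. Conditions \textup{(irr)} and \textup{(ram)} imply $\Sh^1=0$. Condition
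\textup{(loc)} implies $H^2(F_v^+,\ad)=0$ for all $v\in S_\ell$. Together they imply
$H^2(\Gal_{F^+,S_\ell},\ad)=0$.
\end{Thm}

\begin{proof}
Let $\phi$ be a cocycle representing an element of $\Sh^1$, and let $v,\alpha,\kappa$ be as in
(ram). The local invariants of $\kappa\cup\phi$ add up to zero. They vanish at $S_\ell$, where
$\phi$ is trivial, and outside $S_\ell\cup\{v\}$, where both classes are unramified. Hence
$\kappa_v\cup\phi_v=0$.

As $q_w\equiv1\bmod\ell$, there is a homomorphism $\eta:\Gal_{F_w}\to k$ with $\eta(t_w)=1$. The
class $\kappa_v-\eta e_\alpha$ is unramified, so $\eta\cup\tr(e_\alpha\phi_v)=0$. The unramified
classes in $H^1(F_w,k(1))$ form a line, whose annihilator consists of the unramified
homomorphisms. Since $\eta$ is ramified and $k(1)$ is a trivial $\Gal_{F_w}$-module, we get
$\tr(e_\alpha\phi(\Frob_w))=0$. If $\rhob(\Frob_w)$ is semisimple, it equals
$\sum_\alpha\alpha e_\alpha$. Chebotarev's theorem therefore gives
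\begin{equation}\label{e:trace}
\tr\bigl(\rhob(\sigma)\phi(\sigma)\bigr)=0
\quad\text{for all $\sigma\in\Gal_{F(\zeta_\ell)}$ with $\rhob(\sigma)$ semisimple.}
\end{equation}

Let $G=\rhob(\Gal_{F(\zeta_\ell)})$. For a finite absolutely irreducible subgroup of $\GL_n(k)$
with $\ell\ge2(n+1)$, the semisimple elements span $\mathfrak{gl}_n$ and
$H^1(G,\mathfrak{gl}_n)=0$ (\cite{GHTT12}; see \cite[Proposition 2.1.2]{BLGGT14}). Let
$\gamma\in\Gal_{F(\zeta_\ell)}$ satisfy $\rhob(\gamma)=1$. Then
$\phi(\gamma\sigma)=\phi(\gamma)+\phi(\sigma)$, so \eqref{e:trace} for $\sigma$ and
$\gamma\sigma$ gives $\tr(g\phi(\gamma))=0$ for all semisimple $g\in G$. Hence
$\phi(\gamma)=0$. The restriction of $\phi$ to $\Gal_{F(\zeta_\ell)}$ thus comes from $G$ and is
a coboundary. As $[F(\zeta_\ell):F^+]$ is prime to $\ell$, the class of $\phi$ is zero.

For finite $v\in S_\ell$ and $w|v$, the group $H^2(F^+_v,\ad)$ is dual to
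$H^0(F^+_v,\ad(1))$, which is contained in $\Hom_{\Gal_{F_w}}(\rhob,\rhob(1))$. For infinite $v$
it vanishes because $\ell$ is odd. Finally, by Poitou--Tate duality \cite[(8.6.7)]{NSW08}, the
kernel of $H^2(\Gal_{F^+,S_\ell},\ad)\to\bigoplus_{v\in S_\ell}H^2(F^+_v,\ad)$ is dual to
$\Sh^1$.
\end{proof}

\section{Local computations for $\GL_n$}\label{s:local}
\subsection{Places above $\ell$}

\begin{Lem}\label{FL}
For $\ell\gg0$, condition \textup{(irr)} holds. Under Assumption \ref{weights}, so does
\textup{(loc)} at the places above $\ell$.
\end{Lem}

\begin{proof}
Let $w|\ell$ and $1\le j\le(\ell-1)/2$. If $\ell\ge4b+3$, the weights of the crystalline
representations $\rho$ and $\rho(j)$ at $w$ lie in a common interval of length $\ell-2$. By
Fontaine--Laffaille theory (\cite{FL82}, \cite[Section 1.4]{BLGGT14}), their reductions
correspond under a fully faithful functor to filtered modules whose jumps are the Hodge--Tate
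weights, and morphisms of such modules are strict. The image of a non-zero morphism has a jump
common to source and target. So
\begin{equation}\label{e:FL}
\Hom_{\Gal_{F_w}}(\rhob,\rhob(j))\ne0\ \Longrightarrow\
\text{two elements of some $\HT_\tau$ differ by $j$.}
\end{equation}
The case $j=1$ is the second assertion.

Suppose that (irr) fails. The restriction of $\rhob$ to $\Gal_{F(\zeta_\ell)}$ is semisimple, so
it has non-scalar endomorphisms. Decomposing its endomorphism algebra under
$\Gal(F(\zeta_\ell)|F)\cong\mathbb F_\ell^\times$, we see that the group of
$j\in\Z/(\ell-1)$ with $\rhob\cong\rhob(j)$ has order $d>1$. Taking determinants gives $d|n$. We
can apply \eqref{e:FL} to $j=(\ell-1)/d$, and find $\ell-1\le2bn$.
\end{proof}

\subsection{Auxiliary places}\label{s:aux}
Fix an auxiliary place $v$ and an integer $1\le m\le n$, and write $q=q_w$, $\varpi=\varpi_w$.
Let $K=\GL_n(\cO_{F_w})$. Let $I^+\subset I\subset P\subset K$ be the subgroups of matrices
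which modulo $\varpi$ are, respectively, upper unipotent, upper triangular, and block upper
triangular of type $(m,n-m)$. Let $\psi$ be the character of $\cO_{F_w}^\times$ of order $\ell$
which, as a character of $I_w$, sends $t_w$ to $\zeta_\ell\in\Ql$. Define a character $\omega$
of $P$ by applying $\psi$ to the determinant of the upper left $m\times m$ block. Put
\[
d_j=\operatorname{diag}(\varpi1_j,1_{n-j}),\qquad T^{(j)}_w=[Kd_jK],\qquad D_j=[I^+d_jI^+]
\qquad(1\le j\le n).
\]
The $D_j$ commute with each other and with $I/I^+$, and on $I$-invariants they act as $[Id_jI]$.
A superscript $(J,\omega)$ denotes the vectors on which $J$ acts by $\omega$.

\begin{Lem}\label{char0}
Let $\Pi$ be an irreducible smooth representation of $\GL_n(F_w)$ over $\Ql$ with
$\Pi^{P,\omega}\neq0$, and let $(\delta_j)$ be a joint eigenvalue of the $D_j$ on
$\Pi^{I,\omega}$. Then $\rec(\Pi)$ has zero monodromy and is a sum of characters
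$\nu_1,\dots,\nu_n$ such that $\nu_i$ restricts to $\psi$ on inertia for $i\le m$, is unramified
for $i>m$, and $\delta_j\in q^{\Z}\,(\nu_1\cdots\nu_j)(\varpi)$ for all $j$.
\end{Lem}

\begin{proof}
Let $LN$ be a standard parabolic subgroup and $J^+$ the pro-unipotent radical of the
corresponding parahoric subgroup. Projection to the Jacquet module is an $(L\cap K)$-equivariant
isomorphism $\Pi^{J^+}\to(\Pi_N)^{J^+\cap L}$ \cite[Proposition 6.7]{MP96}.

For the Borel subgroup, this isomorphism turns $D_j$ into $q^{j(n-j)}d_j$. So the Jacquet module
contains a character $\mu=\mu_1\otimes\dots\otimes\mu_n$ of the diagonal torus which agrees with
$\omega$ on integral points and satisfies $\delta_j=q^{j(n-j)}\mu(d_j)$. This determines the
cuspidal support of $\Pi$, and the Weil representation of $\rec(\Pi)$ is the sum of the
$\nu_i=\mu_i|\cdot|^{i-n}$.

Since $\psi\neq1$, none of the first $m$ characters is an unramified twist of one of the others.
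Hence $\Pi$ is an irreducible induction $\Pi_1\times\Pi_2$, where the two factors have these two
groups of characters as cuspidal supports, up to unramified twists \cite[Section 8]{Zel80}. Now
take $L=\GL_m\times\GL_{n-m}$. By hypothesis $\Pi_N$ has a non-zero $(L\cap K,\omega)$-vector.
By the geometric lemma \cite[2.12]{BZ77}, one constituent of $\Pi_N$ is an unramified twist of
$\Pi_1\otimes\Pi_2$. Each of the others has an unramified character in the cuspidal support of
its first factor, so has no such vector. Therefore $\Pi_2$ is spherical and $\Pi_1$ is a twist
of a spherical representation. Their parameters have zero monodromy, hence so does $\rec(\Pi)$.
\end{proof}

Next let $V$ be an admissible representation of $\GL_n(F_w)$ over $k$. The index $[K:I]$ is
congruent to $n!$ modulo $\ell$, so there is an averaging map $\av:V^I\to V^K$. For
$a\in(k^\times)^n$, let $\pr_a$ be the projector of $V^I$ onto the joint generalized eigenspace
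on which $D_j$ has eigenvalue $a_1\cdots a_j$ for every $j$.

\begin{Lem}\label{charl}
Let $f\in V^K$ satisfy $T_w^{(j)}f=s_j(a)f$ for all $j$, where $s_j$ is the $j$-th elementary
symmetric polynomial. Then $\av(\pr_af)\in k^\times f$.
\end{Lem}

\begin{proof}
Since $q=1$ in $k$, the Iwahori--Matsumoto relations \cite{IM65} say that $x\mapsto[IxI]$ is an
action on $V^I$ of the group $\Z^n\rtimes\mathfrak S_n$ of monomial matrices with non-zero
entries in $\varpi^{\Z}$. Let $X_1,\dots,X_n$ be the standard generators of $\Z^n$. Then
$D_j=X_1\cdots X_j$, the vector $f$ is fixed by $\mathfrak S_n$, and
$\av=\frac1{n!}\sum_{s\in\mathfrak S_n}s$.

The set $Kd_jK$ is the disjoint union of the $IdK$, where $d$ runs through the
$\mathfrak S_n$-conjugates of $d_j$, and the fibres of $IdI/I\to IdK/K$ have $q$-power order.
Hence $s_j(X)f=T^{(j)}_wf=s_j(a)f$. It follows that $f=\sum_{a'}\pr_{a'}f$, where $a'$ runs
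through the orbit $\mathfrak S_na$. The group $\mathfrak S_n$ permutes the summands
transitively, so they have the same average. Thus $f=\#(\mathfrak S_na)\cdot\av(\pr_af)$, and
$\#(\mathfrak S_na)$ divides $n!$.
\end{proof}

\section{Ramified classes from automorphic forms on unitary groups}\label{s:classes}
In this section and the next we make the following assumption. It will be removed by a single
base change.

\begin{Ass}\label{simple}
The extension $F|F^+$ is unramified at all finite places, $4$ divides $[F^+:\Q]$, all places of
$S$ split in $F$, and $\pi_w$ has an Iwahori-fixed vector for all $w$ above $S$.
\end{Ass}

\subsection{Automorphic forms}
There is a unitary group $H$ in $n$ variables for $F|F^+$ which is compact at infinity and
quasi-split at all finite places. If $v$ splits in $F$ and $w|v$, we identify $H(F^+_v)$ with
$\GL_n(F_w)$. We need two consequences of Labesse's descent and base change theorems
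(\cite[Th\'eor\`eme 5.4, Corollaire 5.3]{Lab11}; see \cite[Section 2]{Gue11}).
\begin{itemize}
\item[(U1)] There is an automorphic representation $\Pi_0$ of $H$ which is isomorphic to $\pi_w$
at each split place and has a vector fixed by a hyperspecial subgroup at each inert place.
\item[(U2)] Each automorphic representation $\Pi$ of $H$ has a semisimple representation
$\rho_\Pi:\Gal_F\to\GL_n(\Ql)$ with $\rho_\Pi^c\cong\rho_\Pi^\vee\otimes\epsilon^{1-n}$. It is
unramified above those $v\nmid\ell$ at which $\Pi$ has a vector fixed by a hyperspecial
subgroup. At split $v\nmid\ell$, the representations $\WD(\rho_\Pi|_{\Gal_{F_w}})^{F\text{-ss}}$
and $\rec(\Pi_v)$ have the same Weil part. If $\rho_\Pi$ is irreducible, the base change of
$\Pi$ is cuspidal, and by (G3) they are isomorphic.
\end{itemize}
Choose a level $U=\prod U_v$ with $\Pi_0^U\ne0$ which is Iwahori at $S$, hyperspecial at inert
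places, and $\GL_n(\cO_{F_w})$ elsewhere. Enlarging $\cE$, realize the dual of $\Pi_{0,\infty}$
as an algebraic representation $\xi$ of $\operatorname{Res}_{F^+/\Q}H$ over $\cE$, and choose an
$\cO_\cE$-lattice $\Xi\subset\xi$. Let $h_1,\dots,h_s$ represent
$H(F^+)\backslash H(\A_{F^+}^\infty)/U$. The groups $\Gamma_i=H(F^+)\cap h_iUh_i^{-1}$ are
finite. The space
\[
\cS=\{g:H(\A^\infty_{F^+})/U\to\xi\mid g(\gamma h)=\gamma g(h)\text{ for }\gamma\in H(F^+)\}
\cong\bigoplus_i\xi^{\Gamma_i}
\]
contains the lattice $\cS_\Xi=\bigoplus_i(\Xi\cap\xi^{\Gamma_i})$. The Hecke operators
$T_u^{(j)}$, for places $u$ of $F$ which are split over $F^+$ and not above $S$, commute and act
semisimply on $\cS$. Let $\theta$ be the system of eigenvalues of $\pi$. By (U1) there are
$f\in\cS$ and a linear form $y:\cS\to\cE$ such that
\begin{equation}\label{e:summand}
Tf=\theta(T)f,\qquad y\circ T=\theta(T)y,\qquad y(f)=1
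\end{equation}
for all these operators $T$.

None of these choices involves $\lambda$. So for $\ell\gg0$ the $\Gamma_i$ have order prime to
$\ell$, the $\ell$-components of the $h_i$ lie in $U_\ell$, the group $U_\ell$ preserves
$\Xi\otimes_{\cO_\cE}W$, and $f$ and $y$ are $\lambda$-integral with respect to $\cS_\Xi$.

Let $v$ be an auxiliary place, $J\subset U_v=K$ an open subgroup, $A$ a local $W$-algebra and
$\omega':J\to A^\times$ a smooth character. Define
\[
M(J,\omega',A)=\{g:H(F^+)\backslash H(\A^\infty_{F^+})\to\Xi\otimes A\mid
g(hu)=\omega'(u_v)u_\ell^{-1}g(h)\text{ for }u\in U^vJ\}.
\]
This is a finite direct sum of modules of invariants under subgroups of the $\Gamma_i$. As these
groups have order prime to $\ell$, it is finite free over $A$ and its formation commutes with
change of $A$. The map $g\mapsto(h\mapsto h_\ell^{-1}g(h))$ identifies $\cS_\Xi\otimes W$ with
$M(K,1,W)$, compatibly with the Hecke operators away from $\ell$. So we obtain
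$\overline f\in M(K,1,k)$ and $\overline y:M(K,1,k)\to k$ which satisfy \eqref{e:summand} with
the reduction $\overline\theta$ of $\theta$.

\subsection{Construction of the classes}
Put $\cO=W[\zeta_\ell]$ and $z=\zeta_\ell-1$. Then $\cO$ is a discrete valuation ring with
uniformizer $z$, and $\ell\in z^2\cO$. Hence $\cO/z^2=k[z]/(z^2)$.

\begin{Lem}\label{entry}
Let $M$ be a finite free $\cO$-module and $\T\subset\End_\cO(M)$ a subalgebra. Suppose that
$M/zM$ has a one-dimensional direct summand as a $\T$-module. Then the character $\T\to k$ of
this summand lifts to an $\cO$-algebra homomorphism $\T\to\cO/z^2$.
\end{Lem}

\begin{proof}
Lift a basis adapted to the decomposition. The matrix entries $T_{1i}$ and $T_{i1}$ of any
$T\in\T$ are divisible by $z$ for $i>1$. So $(TT')_{11}\equiv T_{11}T'_{11}\bmod z^2$.
\end{proof}

\begin{Prop}\label{classes}
Under Assumption \ref{simple}, condition \textup{(ram)} holds for $\ell\gg0$.
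\end{Prop}

\begin{proof}
Let $v$ and $\alpha$ be given. Order the eigenvalues of $\rhob(\Frob_w)$ as
$a=(a_1,\dots,a_n)$, where $a_i=\alpha$ precisely for $i\le m$. We use the notation of Section
\ref{s:aux} with this $m$. By (G3) and $q\equiv1\bmod\ell$, we have
$\overline\theta(T_w^{(j)})=s_j(a)$.

\emph{Step 1: Hecke eigenvalues modulo $z^2$.} Consider $M_P=M(P,\omega,\cO)$ inside
$M_I=M(I,\omega,\cO)$. As $\omega\equiv1\bmod z$, their reductions are $M(P,1,k)$ and
$M(I,1,k)$. The finite commutative algebra $\cO[D_1,\dots,D_n]\subset\End(M_I)$ is a product of
local rings, so it contains an idempotent lifting $\pr_a$, which we denote by the same symbol.
Put $M=\pr_aM_P\subset M_I$. Let $\T\subset\End_\cO(M)$ be the $\cO$-algebra generated by the
$T_u^{(j)}$ for split $u$ not above $S_\ell\cup\{v\}$. The maps
\[
M(K,1,k)\hookrightarrow M_P/z\xrightarrow{\ \pr_a\ }M/z\longrightarrow M_I/z
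\xrightarrow{\ \av\ }M(K,1,k)
\]
commute with these operators. By Lemma \ref{charl}, applied to $V=\varinjlim_JM(J,1,k)$, their
composite sends $\overline f$ to a non-zero multiple of itself. So $M/z$ is the direct sum of two
$\T$-submodules: the line spanned by the image of $\overline f$, and the kernel of the pullback
of $\overline y$. Lemma \ref{entry} gives an $\cO$-algebra homomorphism
$\theta':\T\to\cO/z^2$ lifting $\overline\theta$. It factors through $\T_\fm$, where
$\fm=\ker\overline\theta$.

\emph{Step 2: the Galois representation.} The operators in $\T$ are simultaneously
diagonalizable on $M\otimes\Ql$. So $\T_\fm$ embeds into a finite product of copies of $\Ql$.
Each factor is the system of eigenvalues of an automorphic representation $\Pi$ of $H$ with
$U^v$-fixed vectors and with $\pr_a\Pi_v^{P,\omega}\ne0$. The Frobenius elements at the places
$u$ are dense in $\Gal_{F,S_\ell\cup\{v\}}$. Hence each $\rho_\Pi$ reduces to $\rhob$, and so is
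irreducible, and the trace of $\prod\rho_\Pi$ has values in $\T_\fm$. By Carayol's theorem
\cite[Th\'eor\`eme 2]{Cay94}, there is a lift
\[
\rho_\fm:\Gal_{F,S_\ell\cup\{v\}}\to\GL_n(\T_\fm)
\]
of $\rhob$ which specializes to each $\rho_\Pi$, up to conjugation.

\emph{Step 3: inertia at $w$.} By Hensel's lemma, $e_\alpha$ lifts to an idempotent
$e\in\T_\fm[\rho_\fm(\Frob_w)]$. We claim that
\begin{equation}\label{e:inertia}
\rho_\fm(t_w)=1+ze.
\end{equation}
It suffices to check this for each $\Pi$. Apply Lemma \ref{char0} to $\Pi_v$ and a joint
eigenvalue on $\pr_a\Pi_v^{I,\omega}$. Then $\delta_j$ reduces to $a_1\cdots a_j$, so
$\nu_i(\varpi)$ reduces to $a_i$. By (U2), $\rho_\Pi(t_w)$ is semisimple with eigenvalues in
$\{\zeta_\ell,1\}$. The eigenvalues of Frobenius on its $\zeta_\ell$-eigenspace all reduce to
$\alpha$, and none of those on its $1$-eigenspace does. So $e$ specializes to the projector onto
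the first eigenspace along the second, which proves \eqref{e:inertia}.

\emph{Step 4: the class.} Write $\rho'=\theta'\circ\rho_\fm=(1+z\kappa)\rhob$. Then $\kappa$ is
a cocycle on $\Gal_{F,S_\ell\cup\{v\}}$ with values in $\ad$, and $\kappa(t_w)=e_\alpha$ by
\eqref{e:inertia}. The conjugate cocycle $c\cdot\kappa$ belongs to the lift
\[
\sigma\longmapsto\overline\epsilon(\sigma)^{1-n}\,B\;{}^t\rho'(c^{-1}\sigma c)^{-1}B^{-1},
\qquad\text{where }\rb(c)=(B,*)\jmath .
\]
This lift has the same trace as $\rho'$, because all $\rho_\Pi$ are conjugate self-dual in the
sense of (U2). By \cite[Th\'eor\`eme 1]{Cay94} the two lifts are conjugate, and by Schur's lemma
the conjugating matrix can be taken to be $1$ modulo $z$. So the class of $\kappa$ is fixed by
$c$. As $\ell$ is odd, it comes from $H^1(\Gal_{F^+,S_\ell\cup\{v\}},\ad)$.
\end{proof}

\section{A consequence of level lowering}\label{s:lowering}
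We keep Assumption \ref{simple}, and write $R_w^\square$ for the universal lifting ring of
$\rhob|_{\Gal_{F_w}}$. We quote the following case of the theorem on automorphic lifts with
prescribed local behaviour.

\begin{Thm}[\cite{BLGGT14,BG19}]\label{lifting}
Suppose that $\ell>\max(2n+2,2b+1)$ is unramified in $F$ and prime to $S$, and that
\textup{(irr)} holds. For each $v\in S$, choose a place $w|v$ and an irreducible component $C_w$
of $\operatorname{Spec}(R^\square_w\otimes\Ql)$. Then there is a RACSDC representation $\pi'$,
of the same weight as $\pi$ and unramified outside $S$, such that $\rho_{\pi'}$ is conjugate to
a lift of $\rhob$ which lies on every $C_w$.
\end{Thm}

If the places above $\ell$ split in $F|F^+$, this is contained in
\cite[Theorem 4.4.1]{BLGGT14}. In general, the lift is provided by \cite[Theorem 5.2.1]{BG19}
and is automorphic by \cite[Theorem 4.2.1]{BLGGT14}. One keeps the multiplier of $r_\pi$ and
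prescribes above $\ell$ the crystalline components through $r_\pi$, which are potentially
diagonalizable by \cite[Lemma 1.4.3]{BLGGT14}. The auxiliary CM field in \cite{BG19} can be
taken to be $FF_0$, where $F_0$ is imaginary quadratic, split at $\ell$, and not contained in
the field cut out by $\rb$ and $\overline\epsilon$.

\begin{Prop}\label{atS}
Under Assumption \ref{simple} and for $\ell\gg0$, condition \textup{(loc)} holds at the places
above $S$.
\end{Prop}

\begin{proof}
For $w$ above $S$, inertia acts on $\rho$ unipotently, through the quotient generated by $t_w$.
We first show that $\rho(t_w)$ and $\rhob(t_w)$ have the same Jordan type.

Consider the lifts of $\rhob|_{\Gal_{F_w}}$ on which inertia acts through this quotient and
$t_w$ is conjugate to the unipotent Jordan matrix of the type of $\rhob(t_w)$. These are the
minimally ramified lifts. They are parametrized by a quotient of $R_w^\square$ which is a power
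series ring in $n^2$ variables \cite[Section 2.4.4]{CHT08}. As $R_w^\square[1/\ell]$ has
dimension $n^2$ \cite[Section 1.3]{BLGGT14}, they form a component $C_w$. By Lemma \ref{FL} we
may apply Theorem \ref{lifting} to these components, for any choice of the places $w|v$. The
resulting $\pi'$ has Iwahori-fixed vectors above $S$, by (G3).

The weight and level of $\pi'$ are thus independent of $\lambda$, so $\pi'$ belongs to a fixed
finite set \cite[4.3]{BJ79}. By strong multiplicity one, each member of this set other than
$\pi$ has a Frobenius polynomial different from that of $\pi$ at some place outside $S$. The
difference has a non-zero algebraic coefficient, which is an $\ell$-adic unit for $\ell\gg0$.
Hence $\pi'=\pi$ for $\ell\gg0$, and the Jordan types agree.

The dimension of the centralizer of a unipotent matrix depends only on its Jordan type. So the
$I_w$-invariants in the lattice $\ad\rho$, which form a saturated sublattice, reduce onto
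$(\ad\rhob)^{I_w}$. By (G3), the determinant of $1-\Frob_w$ on $(\ad\rhob)(1)^{I_w}$ is
therefore the reduction of
\[
\beta_w=\det\bigl(1-q_w^{-1}\Frob_w\mid\End(\rec(\pi_w))^{N=0}\bigr).
\]
This is an algebraic number independent of $\lambda$. It is non-zero: $\End(\rec(\pi_w))$ is
pure of weight $0$, so the Frobenius eigenvalues on the kernel of its monodromy operator $N$
have absolute value at most $1$. Hence $\beta_w$ is a unit for $\ell\gg0$, and then
$(\ad\rhob)(1)$ has no non-zero $\Gal_{F_w}$-invariants.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may suppose that $\Lambda^{\mathrm{irr}}$ is infinite. By class field theory, $F^+$ has only
finitely many cyclic extensions of prime degree which are unramified outside $S$ and $\infty$.
Let $F_1$ be their compositum. By \cite[Lemma 4.1.2]{CHT08}, there is a finite solvable Galois
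extension $L^+|F^+$ which is linearly disjoint from $F_1$ and has prescribed Galois completions
at finitely many places. We prescribe
\begin{itemize}
\item the trivial extension at the infinite places;
\item the unramified extension of degree $4$ at one finite place outside $S$;
\item at $v\in S$, an extension which, for all $w|v$, contains $F_w$ and makes the Weil
representation of $\rec(\pi_w)$ unramified.
\end{itemize}
Then $L=FL^+$ is a CM field with maximal totally real subfield $L^+$.

Let $\ell$ be unramified in $L^+$. The largest subextension of $L^+|F^+$ unramified outside
$S_\ell$ is Galois, solvable and unramified outside $S$ and $\infty$. It contains no cyclic
extension of prime degree, by the choice of $F_1$, so it is trivial. Thus $\Gal_{L^+}$ surjects
onto $\Gal_{F^+,S_\ell}$, and $\rhob|_{\Gal_L}$ is absolutely irreducible. In particular
$\rho|_{\Gal_L}$ is irreducible for some $\lambda$, so the base change $\pi_L$ is cuspidal
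\cite[Chapter 3, Theorem 4.2]{AC89}. It is RACSDC, and it satisfies Assumption \ref{weights}
and, for the set of places above $S$, Assumption \ref{simple}.

By Lemma \ref{FL} and Propositions \ref{classes} and \ref{atS}, the conditions (irr), (ram) and
(loc) hold over $L$ for $\ell\gg0$. Condition (loc) over $L$ implies (loc) over $F$. By Theorem
\ref{criterion}, the group $\Sh^1$ vanishes over $L^+$. For $\ell\nmid[L^+:F^+]$, restriction
embeds the group $\Sh^1$ over $F^+$ into it, so that group vanishes too. The last paragraph of
the proof of Theorem \ref{criterion} now gives $H^2(\Gal_{F^+,S_\ell},\ad)=0$.
\end{proof}

\begin{Rem}
The vanishing of $\Sh^1$ used neither Assumption \ref{weights} nor Theorem \ref{lifting}.
\end{Rem}

\begin{Rem}
For the density $1$ statement, the split case \cite[Theorem 4.4.1]{BLGGT14} of Theorem
\ref{lifting} is enough. Indeed, under Assumption \ref{simple}, let $p\equiv3\bmod4$ be a prime
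which is unramified in $F$ and prime to $S$. For $\ell\neq p$, restriction to $F(\sqrt{-p})$
does not change the image of $\rhob$. Over this field the split case proves Proposition
\ref{atS} for all large $\ell$ which split in $\Q(\sqrt{-p})$, and the conclusion descends to
$F$. Using $s$ such primes $p$, we see that the exceptional $\ell$ have upper density at most
$2^{-s}$, for every $s$.
\end{Rem}

\end{document}
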